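\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\rs}{{\restriction}}
\newcommand{\II}{\mathbb I}
\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\osc}{osc}

\title{Borel subalgebras of $\ell_\infty$ with few operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct, in ZFC, closed unital subalgebras $C(K)$ of $\ell_\infty$ that contain $c_0$, are Borel subsets of $\mathbb R^\omega$, and on which every operator is a multiplication plus a weakly compact operator. They are Grothendieck spaces without copies of $\ell_\infty$, and are not isomorphic to any of their proper subspaces. One of them is an indecomposable Banach space. Another is spanned by a Borel Boolean subalgebra of $\mathcal P(\omega)$ with the Nikodym property, and yields continuum many non-isomorphic examples. Thus the phenomena that Haydon and Koszmider obtained by transfinite recursion already occur among Borel sequence spaces.
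\end{abstract}

\maketitle

This paper is about how rigid a definable space of bounded sequences can be. We call a subspace of $\ell_\infty$ \emph{Borel} or \emph{analytic} if it is so as a subset of $\mathbb R^\omega$. Up to isomorphism, the closed analytic subspaces are the representable Banach spaces of Godefroy and Talagrand \cite{GT}.

Hru\v s\'ak, Rinc\'on-Villamizar, S\'aenz and Uzc\'ategui Aylwin \cite{HRSU} recently found Borel ideals $\mathcal I$ on $\omega$ for which the space $c_{0,\mathcal I}$ of bounded $\mathcal I$-null sequences is Grothendieck. Hence a definable $C(K)$ space with no complemented copy of $c_0$ need not be injective. These examples still contain $\ell_\infty$, as does every closed ideal of $\ell_\infty$ that is larger than $c_0$. They leave untouched the definable form of a much older problem: \emph{must an infinite-dimensional $C(K)$ space contain either $\ell_\infty$ or a complemented copy of $c_0$?}

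Without definability the answer is negative. Counterexamples are due to Haydon \cite{Haydon} and, under CH, to Talagrand \cite{Talagrand}. Koszmider \cite{Koszmider} went much further, and built a $C(K)$ space that is not isomorphic to its hyperplanes and one that is indecomposable. Under CH he also arranged that every operator is a multiplication plus a weakly compact operator, and Plebanek \cite{Plebanek} obtained such a space in ZFC. See \cite{GK,KoszmiderSurvey,KSS} for later developments. All the constructions that we know of use forcing or a transfinite recursion through an enumeration of the objects to be destroyed. We show that there are Borel examples.

\begin{maintheorem}
There are compactifications $K$ of the discrete space $\omega$ such that $C(K)\subseteq\ell_\infty$ is Borel and every operator on $C(K)$ has the form $f\mapsto\alpha f+Sf$, with $\alpha\in C(K)$ and $S$ weakly compact. In particular, $C(K)$ is Grothendieck, does not contain $\ell_\infty$, and is not isomorphic to any proper subspace. Moreover, either of the following can be arranged.
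\begin{enumerate}
\item $K\setminus\omega$ is connected and $C(K)$ is indecomposable.
\item $K$ is the Stone space of a Borel Boolean subalgebra of $\mathcal P(\omega)$ with the Nikodym property.
\end{enumerate}
\end{maintheorem}

The classical method, which gives a supremum to a subsequence of every disjoint sequence, cannot prove this. Suppose that an analytic algebra $\mathbb B\subseteq\mathcal P(\omega)$ contains the finite sets and has that completeness property. Then every infinite set has an infinite subset in $\mathbb B$. By Silver's theorem \cite{Silver}, $\mathcal P(M)\subseteq\mathbb B$ for some infinite $M$, and we get a copy of $\ell_\infty$.

We therefore adjoin no suprema. Instead, each disjoint sequence is separated by a whole compact family of new functions, which are almost free over the old ones. Their main relation is that certain large sums are small. This happens only at scales $k$ in a set $t\subseteq\omega$, and different families get almost disjoint sets of scales. An operator that is far from a multiplication would carry one family to a part of $K$ where its scales are absent, and a chain condition rules this out. The families are indexed by trees that record their history. To get a Borel algebra we allow these trees to be ill-founded, and we replace induction on rank by a finiteness condition.

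Several ingredients are borrowed. The chain condition is a variant of the linkedness property of Osuga and Kamo \cite{OK}, and the use of widely separated scales is familiar from \cite{GS}. Lemma \ref{default} is the counting argument behind pathological submeasures \cite{HC}, whose relevance to the Grothendieck property is shown in \cite{HRSU}. Our base set comes from the usual construction of independent functions \cite{EK}. Replacing a recursion by coding is in the spirit of \cite{HS}. The passage from a bounded multiplier to a continuous one, and the consequences of having few operators, follow \cite{Koszmider}.

\section{Preliminaries}

Banach spaces are real, and operators are linear and bounded. We identify $C(K)^*$ with the space of Radon measures on $K$, and write $M_\alpha$ for multiplication by $\alpha$.

\begin{defi}
A Banach space is \emph{Grothendieck} if weak$^*$ convergent sequences in its dual converge weakly. It is \emph{indecomposable} if it is infinite-dimensional and is not a direct sum of two closed infinite-dimensional subspaces. The space $C(K)$ has \emph{few operators} if every operator on it is $M_\alpha+S$, with $\alpha\in C(K)$ and $S$ weakly compact. A Boolean algebra has the \emph{Nikodym property} if every pointwise bounded sequence of bounded finitely additive measures on it is bounded in norm.
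\end{defi}

We use the following standard facts.
\begin{enumerate}
\item[(F1)] $C(K)$ is Grothendieck if and only if it has no complemented copy of $c_0$ \cite{Cembranos}.
\item[(F2)] Weakly compact operators on $C(K)$ are strictly singular \cite[Chapter 5]{AK}. A strictly singular perturbation of a Fredholm operator is Fredholm, with the same index \cite[Section 2.c]{LT}.
\item[(F3)] Every bounded sequence in $C(K)^*$ has a subsequence $(\mu_j)$ for which there are pairwise disjoint Borel sets $B_j$ such that $\mu_j\rs(K\setminus B_j)$ converges weakly. This is the subsequence splitting lemma \cite[Section 5.2]{AK}.
\item[(F4)] If $X,Y$ are nonempty standard Borel spaces, an analytic subset of $X\times Y$ with countable vertical sections is covered by the graphs of countably many Borel maps $X\to Y$ \cite[35.13 and 18.10]{Kechris}.
\end{enumerate}

The next lemma is also well known.

\begin{lemma}\label{discrete}
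Let $(\rho_j)$ be a bounded sequence of non-negative Radon measures on $K$, concentrated on pairwise disjoint Borel sets $B_j$, and let $\epsilon>0$. After passing to a subsequence, there are compact sets $E_j\subseteq B_j$ with pairwise disjoint neighborhoods such that $\rho_j(K\setminus E_j)<\epsilon$.
\end{lemma}

\begin{proof}
Let $\rho$ be the weak$^*$ limit of $(\rho_j)$ along a free ultrafilter. Suppose that open sets $U_l$, $l<n$, have been chosen with $\rho(\overline{U_l})<\epsilon2^{-l-2}$. Infinitely many $j$ satisfy $\rho_j(\overline{U_l})<\epsilon2^{-l-2}$ for all $l<n$. Take a new such $j$ with $\rho(B_j)<\epsilon2^{-n-2}$. By regularity there is a compact $E_j\subseteq B_j\setminus\bigcup_{l<n}\overline{U_l}$ with $\rho_j(K\setminus E_j)<\epsilon$. It has an open neighborhood $U_n$, disjoint from the previous ones, with $\rho(\overline{U_n})<\epsilon2^{-n-2}$.
\end{proof}

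The two examples are built simultaneously. In the \emph{connected case} let $\II=[0,1]$ and $\HH=[0,\infty]$. In the \emph{Boolean case} let $\II=\{0,1\}$ and $\HH=\omega\cup\{\infty\}$. The letter $r$ always denotes a point of the compact space $\HH$.

\section{The building blocks}

Put $m_k=((k+1)!)^2$, so that $m_k\geq k$ and $m_{k+1}\geq k^2m_k$. For integers $N_k$ to be fixed in a moment, let
\[
\Xi=\prod_{k\in\omega}N_k,\qquad \Xi_n=\prod_{k<n}N_k,\qquad
\Sigma=\prod_{n\in\omega}\bigl(\{1,\dots,(n+1)m_n\}\times(\Xi_n\cup\{*\})\bigr).
\]
For $s\in\Sigma$ write $s[n]=(s_0,\dots,s_n)$, and let $\Sigma_n=\{s[n]:s\in\Sigma\}$. Let $V=\Sigma\times\Xi$, a compact metrizable space, and $V_n=\Sigma_n\times\Xi_n$. For $v=(s,\xi)\in V$ put $v[n]=(s[n],\xi\rs n)$. Functions on $V_n$ are regarded as functions on $V$ through this map.

Let $D_k$ be the set of maps $V_k\to\{0,2^{-k},2\cdot2^{-k},\dots,1\}$, and let $\Gamma_k$ be the set of maps $\{0,\dots,k2^k\}\to D_k$. These finite sets depend only on the $N_l$ with $l<k$. So we may define recursively
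\[
b_k=\abs{\Gamma_k}(2^k+2)^{\abs{V_k}},\qquad d_k=(b_k+1)^{2^k},\qquad N_k=km_kd_k+1.
\]

Fix $t\subseteq\omega$ for the rest of this section. A set $X\subseteq\Xi$ is \emph{admissible} if
\[
\abs{\{\xi(k):\xi\in X,\ \xi\rs k=\eta\}}\leq m_k\qquad\text{for all }k\in t\text{ and }\eta\in\Xi_k.
\]
For $X\subseteq\Xi_n$ we require this for $k\in t\cap n$. The \emph{rows} of a function $x$ on $V$ or on $V_n$ are the functions $x(s,\cdot)$ on $\Xi$ or on $\Xi_n$. The \emph{support} of a row is the set where it is nonzero. If the last entry of $\sigma\in\Sigma_n$ is $(a,\tau)$, the \emph{default row} at $\sigma$ is the characteristic function of $\{\tau\}\cap\Xi_n$. It is zero when $\tau=*$.

Let $C_\infty$ be the set of all $x\colon V\to\II$ whose rows have admissible supports. For $n\in\omega$, let $C_n$ be the set of all $x\colon V_n\to\II$ whose rows have admissible supports and are the default rows, with at most $m_n$ exceptions. In the connected case we interpolate: put $\Delta(\delta)=[0,1]\cap[1-4\delta,3-4\delta]$ and, for finite $r$,
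\[
C_r=\{\lambda x:n\in\omega,\ x\in C_n,\ \lambda\in\Delta(\abs{r-n})\}.
\]
This agrees with the previous definition at the integers. Finally, let
\[
Y^t=\{(r,x):r\in\HH,\ x\in C_r\}\subseteq\HH\times\II^V,\qquad\pi(r,x)=r,
\]
with the product topology.

For finite $W\subseteq V$, let $\Lambda(W)$ be the least $n\geq\abs W$ such that $s\mapsto s[n]$ and $\xi\mapsto\xi\rs n$ are injective on the two projections of $W$. Then $\Lambda$ is monotone and $\Lambda(\varnothing)=0$.

\begin{lemma}\label{block}
\begin{enumerate}
\item For finite $r$, $C_r$ is a nonempty compact set of functions on $V_{\lceil r\rceil}$, and it contains $C_n$ if $\abs{r-n}\leq1/2$. The map $r\mapsto C_r$ is $4$-Lipschitz for the Hausdorff distance given by the supremum norm. In the connected case $C_r$ is connected.
\item If $W\subseteq V$ is finite and $r\geq\Lambda(W)$, then $\{x\rs W:x\in C_r\}=\{x\rs W:x\in C_\infty\}$.
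\item $Y^t$ is compact and $\pi\colon Y^t\to\HH$ is an open surjection.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Only the last two assertions, in the connected case, need an argument. Let $\abs{r-r'}\leq1/4$, $x\in C_n$ and $\lambda\in\Delta(\abs{r-n})$. If $\Delta(\abs{r'-n})\neq\varnothing$, it has a point within $4\abs{r-r'}$ of $\lambda$. Otherwise $3/4<\abs{r'-n}\leq1$. Using the integer nearest to $r'$, we then find in $C_{r'}$ an element of norm at most $4\abs{r'-n}-3$. As $\lambda\leq3-4\abs{r-n}$, this element is within $4\abs{r-r'}$ of $\lambda x$.

Each point of $C_n$ can be joined to the function all of whose rows are default: shrink the exceptional rows to $0$ and then raise them to their defaults. So $C_r$ is a union of at most two connected sets, and when there are two, both contain $0$.

(2) Let $n\geq\Lambda(W)$ be an integer. The branches occurring in $W$ have all split before level $n$. Hence, if $x\in C_n$, the extension of $x\rs W$ by zero is in $C_\infty$. Conversely, let $x\in C_\infty$. Copy $x\rs W$ to $V_n$, complete the at most $\abs W\leq m_n$ rows involved by zeros, and use the default in all other rows. This gives an element of $C_n$. For non-integral $r\geq\Lambda(W)$, the set $C_r$ consists of multiples of members of sets $C_n$ with $n\geq\Lambda(W)$, and it contains one of these sets.

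(3) Failure of admissibility is witnessed by finitely many nonzero coordinates. So $Y^t$ is closed by (1) and (2). The map $\pi$ is open at points with finite $r$ by (1), and at the other points by (2).
\end{proof}

Call $u\subseteq Y^t$ \emph{full} if it is open and $\pi[u]=\HH$. As $\pi$ is open and $\HH$ is compact, every full set contains the closure of a full set.

For $\gamma\in\Gamma_k$ and $r\leq k$, let $\zeta^t_\gamma(r)=(r,z)$, where $z$ is the lexicographically least among the points of $C_r\subseteq\mathbb R^{V_k}$ nearest to $\gamma(\lfloor2^kr\rfloor)$ in the supremum norm. This is a Borel function of $r$, and it depends on $t$ only through $t\cap k$.

\begin{lemma}\label{sections}
If $u$ is full, then for every large $k$ there is $\gamma\in\Gamma_k$ such that $\zeta^t_\gamma(r)\in u$ for all $r\leq k$.
\end{lemma}

\begin{proof}
Take a full $u'$ with $\overline{u'}\subseteq u$. By compactness there is $\epsilon>0$ such that $(r',x')\in Y^t$ lies in $u$ whenever $\abs{r-r'}<\epsilon$ and $\norm{x-x'}<\epsilon$ for some $(r,x)\in u'$ with $r$ finite. Let $6\cdot2^{-k}<\epsilon$. For each value $l$ of $\lfloor2^kr\rfloor$, $r\leq k$, choose $(r_l,x_l)\in u'$ with $r_l\leq k$ and $\lfloor2^kr_l\rfloor=l$. Choose $\gamma(l)\in D_k$ within $2^{-k}$ of $x_l$. If $\lfloor2^kr\rfloor=l$, the distance from $\gamma(l)$ to $C_r$ is at most $5\cdot2^{-k}$, so $\zeta^t_\gamma(r)\in u$.
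\end{proof}

\begin{lemma}\label{default}
Let $s_0,\dots,s_{n-1}$ and $\tau\in\Xi_n\cup\{*\}$ be given, and let $\rho$ be a finite non-negative measure on $C_n$. There is $s_n=(a,\tau)$ such that the set of $x\in C_n$ whose row at $(s_0,\dots,s_n)$ is not the default has measure at most $\norm\rho/(n+1)$.
\end{lemma}

\begin{proof}
There are $(n+1)m_n$ values of $a$, and each $x$ is exceptional for at most $m_n$ of them.
\end{proof}

The next lemma says that $Y^t$ shows no trace of the scales outside $t$.

\begin{lemma}\label{colors}
Let $\mathcal U$ be one of the following families:
\begin{enumerate}
\item[(a)] the full subsets of $Y^t$;
\item[(b)] the open sets meeting a fixed set $Z=\{(r,x)\in Y^t:r=r_0,\ x\rs V^\circ=p\}$, where $V^\circ$ is dense in $V$.
\end{enumerate}
For each $k\notin t$ there is a partial coloring of $\mathcal U$ with at most $b_k$ colors, such that each member of $\mathcal U$ is colored for all large $k\notin t$, and such that the intersection of at most $km_k$ sets of the same color is full in case (a), and meets $Z$ in case (b).
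\end{lemma}

\begin{proof}
For $w\colon W\to\II$ and $k\geq\Lambda(W)$, let $w[k]$ be the partial function on $V_k$ given by $v[k]\mapsto w(v)$. There are $(2^k+2)^{\abs{V_k}}$ partial functions on $V_k$ with values in $[0,1]\cap2^{-k}\mathbb Z$.

(a) Since $u\in\mathcal U$ meets $\pi^{-1}(\infty)$, we can fix a finite $W$ and a dyadic valued $w\colon W\to\II$, whose rows have admissible supports, such that
\[
\{(r,x)\in Y^t:r\geq k,\ x\rs W=w\}\subseteq u
\]
for large $k$. Suppose that $k$ is so large that this holds, that $k\geq\Lambda(W)$, that $w$ has values in $2^{-k}\mathbb Z$, and that Lemma \ref{sections} gives some $\gamma\in\Gamma_k$. Then color $u$ by $(\gamma,w[k])$.

Let at most $km_k$ sets $u_j$, with data $w_j\colon W_j\to\II$, have the color $(\gamma,\bar w)$. Their intersection contains $\zeta^t_\gamma(r)$ for $r\leq k$. By Lemma \ref{block}(1), it remains to find, for each integer $n\geq k$ and for $n=\infty$, some $x\in C_n$ that extends every $w_j$. Put $x(v[n])=\bar w(v[k])$ for $v\in\bigcup_jW_j$, where $v[\infty]=v$, and complete the rows involved by zeros. In the other rows use the default, or zero if $n=\infty$.

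The number of rows involved is at most $k\leq m_k$ if $n=k$, and at most $k^2m_k\leq m_n$ if $k<n<\infty$. Let $X$ be the support of one of them. Its truncation to level $k$ lies in the support of a row of $\bar w$, so $X$ satisfies the admissibility condition at the levels below $k$. There is no condition at level $k$, since $k\notin t$. The condition holds above $k$ because $\abs X\leq k^2m_k\leq m_{k+1}$. Thus $x\in C_n$.

(b) If $r_0$ is finite, the members of $C_{r_0}$ are continuous on $V$. Then $Z$ has at most one point, and one color suffices. Let $r_0=\infty$, and put $X_s=\{\xi:(s,\xi)\in V^\circ,\ p(s,\xi)\neq0\}$. Given $u\in\mathcal U$, fix a finite $W\subseteq V\setminus V^\circ$ and a dyadic valued $w\colon W\to\II$ such that the rows of $p\cup w$ have admissible supports and every point of $Z$ extending $w$ is in $u$. Color $u$ by $w[k]$ once $k\geq\Lambda(W)$, $w$ has values in $2^{-k}\mathbb Z$, and
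\begin{equation}\label{leave}
\text{if $(s,\xi)\in W$ and $\xi\notin\overline{X_s}$, then no member of $X_s$ extends $\xi\rs k$.}
\end{equation}

Let at most $km_k$ sets $u_j$, with data $w_j$, have the same color. Then $p\cup\bigcup_jw_j$ is a function. Let $x$ be its extension by zero. We check that $x\in C_\infty$. Consider a row $s$ that occurs in some $w_j$, and let $X$ be its support in $x$. The truncation of $X$ to level $k$ equals that of the support of row $s$ of $p\cup w_j$. This settles the levels below $k$, and again $k\notin t$. Let $\eta\in\Xi_l$ with $l>k$. If a member of $X_s$ extends $\eta$, then by \eqref{leave} all members of $X$ extending $\eta$ lie in $\overline{X_s}$, so they take no new values at $l$. Otherwise at most $k^2m_k\leq m_l$ members of $X$ extend $\eta$. Hence $(\infty,x)\in Z\cap\bigcap_ju_j$.
\end{proof}

\section{Borel algebras}

Let $\Omega_k$ be the finite set of maps $\{0,1\}^k\to\Gamma_k$. We use the countable set $\Omega=\bigsqcup_k\Omega_k$ in place of $\omega$, and write $\abs i=k$ for $i\in\Omega_k$.

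A \emph{code} is a nonempty tree on $\omega$, possibly ill-founded, each of whose nodes is labeled by a triple $(\phi,(v_j)_{j\in\omega},\ell)$. Here $\phi\colon\Omega\to\HH$ satisfies $\phi(i)\leq\abs i$, each $v_j$ is in $V$, and $\ell\in\omega^\omega$ is nondecreasing with $\ell(0)=0$. The part of a code that starts at a given node is again a code. Write $h\prec g$ if $h$ arises in this way from a node of $g$ other than the root, and $h\preceq g$ if $h\prec g$ or $h=g$. These relations are transitive. If the root of $g$ has the label $(\phi,(v_j),\ell)$, and $g_j$ is the code starting at the node $\langle j\rangle$, put
\[
\phi_g=\phi,\qquad R_g(n)=\{(g_j,v_j):j<\ell(n),\ \langle j\rangle\text{ is a node of }g\}.
\]
Let $I_g$ be the countable set $\bigcup\{R_h(n):h\preceq g,\ n\in\omega\}$.

The codes form a standard Borel space. Fix a Borel injection $g\mapsto\hat g$ of it into $2^\omega$ and a bijection $e\colon2^{<\omega}\to\omega$, and put $t(g)=\{e(\hat g\rs n):n\in\omega\}$. These sets are infinite and almost disjoint, and no finite union of them is cofinite. Let $Y_g=Y^{t(g)}$, and define $y_g\colon\Omega\to Y_g$ by
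\[
y_g(i)=\zeta^{t(g)}_\gamma(\phi_g(i)),\qquad\text{where }\gamma=i(\hat g\rs\abs i).
\]
Thus $\pi\circ y_g=\phi_g$. For $v\in V$, the \emph{generator} $x_{g,v}\colon\Omega\to\II$ is the $v$-th coordinate of $y_g$. The number $x_{g,v}(i)$ is a Borel function of $(g,v)$, and it depends on $v$ only through $v[\abs i]$.

For a set $F$ of pairs $(h,v)$, write $F_h=\{v:(h,v)\in F\}$, $\dom F=\{h:F_h\neq\varnothing\}$ and $F\rs Q=F\cap(Q\times V)$. We say that $F$ is \emph{saturated at $h$} if $R_h(\Lambda(W))\subseteq F$ for each finite $W\subseteq F_h$, and \emph{saturated} if it is so at every code. Each $F$ has a least saturated superset $\sat(F)$. The sets $I_g$ are saturated.

\begin{defi}
Let $G$ be the set of codes $g$ such that every $h\preceq g$ satisfies:
\begin{enumerate}
\item[(G1)] $h\not\prec h$;
\item[(G2)] for each $n$, $\min(\phi_h,n)$ is in the closed unital algebra generated by $c_0$ and the generators indexed by $R_h(n)$;
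\item[(G3)] $\sat(F)$ is finite for every finite $F\subseteq I_h$.
\end{enumerate}
For $P\subseteq G$, let $A_P$ be the closed unital subalgebra of $\ell_\infty(\Omega)$ generated by $c_0$ and $\{x_{g,v}:g\in P,\ v\in V\}$. Put $A=A_G$.
\end{defi}

These conditions involve only countable quantifiers, so $G$ is Borel. It is strictly partially ordered by $\prec$. We call a subset of $G$ \emph{initial} if it is closed downwards.

Write $A=C(K)$, where $K$ is a compactification of the discrete space $\Omega$, and let $K^*=K\setminus\Omega$. The generators separate the points of $K^*$. For $g\in G$, the maps $\phi_g$ and $y_g$ extend continuously to $K$, by (G2). In the Boolean case, $K$ is the Stone space of $\mathbb B=\{a\subseteq\Omega:\chi_a\in A\}$.

The following lemma is our substitute for well-foundedness.

\begin{lemma}\label{finite}
If $F\subseteq G\times V$ is finite, then so is $\sat(F)$.
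\end{lemma}

\begin{proof}
We use induction on $\abs{\dom F}$. Pick $g\in\dom F$. The set $F'=F\cup\sat(F\setminus(\{g\}\times V))$ is finite, and is saturated at every code other than $g$. List $\{h\in\dom F':h\preceq g\}$ as $h_1,\dots,h_l$, so that $h_{j'}\prec h_j$ implies $j'>j$. Put $J_0=\varnothing$ and
\[
J_j=\sat\Bigl(J_{j-1}\cup R_{h_j}\bigl(\Lambda((F'\cup J_{j-1})_{h_j})\bigr)\Bigr).
\]
By (G3), these are finite subsets of $I_g$. As $J_{j-1}\cup I_{h_j}$ is saturated, $J_j\setminus J_{j-1}$ involves only codes $\prec h_j$. So the section at $h_j$ does not change in step $j$ or later, and $F'\cup J_l$ is saturated at each $h_j$. At any other code $h$, its section is that of $J_l$ if $h\preceq g$, and that of $F'$ otherwise. Hence $F'\cup J_l$ is saturated.
\end{proof}

\begin{lemma}\label{separation}
Let $E_n\subseteq K$, $n\in\omega$, be compact sets with pairwise disjoint neighborhoods, such that $\abs i\geq n$ for $i\in E_n\cap\Omega$. There is $g\in G$ such that $\phi_g=n$ on $E_n$ for all $n$.

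Moreover, for any such $g$, any non-negative Radon measures $\rho_n$ on $E_n$ and any $\tau_n\in\Xi_n\cup\{*\}$, there is $s\in\Sigma$ with the following property. Outside a subset of $E_n$ of measure at most $\norm{\rho_n}/(n+1)$, each $x_{g,(s,\xi)}$ equals $1$ on $E_n$ if $\xi\rs n=\tau_n$, and equals $0$ there otherwise.
\end{lemma}

\begin{proof}
Choose disjointly supported continuous functions $f_n\colon K\to\II$ with $f_n=1$ on $E_n$. We may take each $f_n$ in the closed unital algebra generated by $c_0$ and finitely many generators. Indeed, approximate it within $1/4$ from such an algebra, and compose with a continuous map into $[0,1]$ that is $0$ below $1/4$ and $1$ above $3/4$. Define $\phi\colon\Omega\to\HH$ by
\[
\frac1{1+\phi(i)}=\max\Bigl\{\frac1{1+\abs i},\ \sup_n\frac{f_n(i)}{1+n}\Bigr\}.
\]
Then $\min(\phi,n)$ is a continuous function of $f_0,\dots,f_{n-1}$ and of the element $(1+\abs i)^{-1}$ of $c_0$. List the indices of the generators used as $(g_j,v_j)$, so that those needed for $f_0,\dots,f_{n-1}$ have $j<\ell(n)$. Let $g$ be the code with root label $(\phi,(v_j),\ell)$ and with $g_j$ attached at $\langle j\rangle$.

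The code $g$ satisfies (G2) by construction, and (G3) by Lemma \ref{finite}. If $g\prec g$, then $g\preceq g_j$ for some $j$, contrary to $g_j\in G$. So $g\in G$, and the formula gives $\phi_g=n$ on $E_n$. For the last assertion, choose $s_0,s_1,\dots$ by applying Lemma \ref{default} to the images of the $\rho_n$ under $y_g$.
\end{proof}

We now show that the only relations on $K^*$ are the intended ones. By (G2) and Tietze's theorem, for $h\in G$ and $n\in\omega$ there is a continuous function $\Phi_{h,n}$ on $[0,1]^{R_h(n)}$ that expresses $\min(\phi_h,n)$ on $K^*$ in terms of the generators indexed by $R_h(n)$. For $P$ initial and $p\in\prod_{h\in P}Y_h$, let $p(h,v)$ be the $v$-th coordinate of $p_h$. Put
\[
L_P=\Bigl\{p\in\prod_{h\in P}Y_h:\min(\pi(p_h),n)=\Phi_{h,n}(p\rs R_h(n))\text{ for all }h\in P,\ n\in\omega\Bigr\}.
\]
A point of $L_P$ is determined by its values on $P\times V$. We identify $q\in K^*$ with the point $(y_h(q))_{h\in G}$ of $L_G$.

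\begin{lemma}\label{forcing}
Let $Q\subseteq P$ be initial, $p\in L_P$ and $\epsilon>0$, and let $F\subseteq P\times V$ be finite and saturated. There are $\delta>0$ and full sets $u_h\ni p_h$, for $h\in\dom F\setminus Q$, with the following property. If $p'\in L_P$ is $\delta$-close to $p$ on $F\rs Q$ and $p'_h\in u_h$ for all these $h$, then $p'$ is $\epsilon$-close to $p$ on $F$.
\end{lemma}

\begin{proof}
We use induction on $\abs{\dom F\setminus Q}$, the case $0$ being trivial. Let $g$ be maximal in $\dom F\setminus Q$, hence in $\dom F$, and let $n=\Lambda(F_g)$. The set $F'=F\setminus(\{g\}\times V)$ is saturated and contains $R_g(n)$. Let
\[
u=\{(r,x)\in Y_g:\abs{x(v)-p(g,v)}<\epsilon\text{ for }v\in F_g\}.
\]
By Lemma \ref{block}, $\pi[u]$ is open, and $r\in\pi[u]$ if and only if $\min(r,n)\in\pi[u]$. Take a closed neighborhood $O\subseteq\pi[u]$ of $\min(\pi(p_g),n)$. Then
\[
u_g=u\cup\{(r,x)\in Y_g:\min(r,n)\notin O\}
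\]
is full. By continuity of $\Phi_{g,n}$, there is a positive $\epsilon'\leq\epsilon$ such that $\min(\pi(p'_g),n)\in O$ whenever $p'\in L_P$ is $\epsilon'$-close to $p$ on $F'$. For such $p'$, the condition $p'_g\in u_g$ implies $p'_g\in u$. Apply the inductive hypothesis to $F'$ and $\epsilon'$.
\end{proof}

\begin{lemma}\label{extension}
Let $P$ be initial and $p\in L_P$. Let $H\subseteq G\setminus P$ be finite, and let $u_h\subseteq Y_h$ be full for $h\in H$. There is $q\in K^*$ with $q\rs P=p$ and $q_h\in u_h$ for $h\in H$.
\end{lemma}

\begin{proof}
Choose full sets $u'_h$ with $\overline{u'_h}\subseteq u_h$. Suppose first that $P=\varnothing$. For large $k$ the sequences $\hat h\rs k$, $h\in H$, are distinct. So there is $i\in\Omega_k$ such that each $i(\hat h\rs k)$ is as in Lemma \ref{sections} for $u'_h$. Whatever the values $\phi_h(i)$ are, we get $y_h(i)\in u'_h$ for all $h\in H$. Any cluster point of these $i$ is as required.

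In general, let $F\subseteq P\times V$ be finite and saturated, and let $\epsilon>0$. Apply the first case to the sets $u'_h$ together with the full sets given by Lemma \ref{forcing} for $Q=\varnothing$. We get $q\in K^*$ that is $\epsilon$-close to $p$ on $F$, with $q_h\in u'_h$ for $h\in H$. Lemma \ref{finite} and compactness finish the proof.
\end{proof}

A \emph{box} is a set $\{q\in K^*:q_h\in u_h\text{ for }h\in H\}$, where $H\subseteq G$ is finite and each $u_h$ is full. A subset of $K^*$ \emph{depends on $Q$} if membership of $q$ in it is determined by $q\rs Q$.

\begin{corollary}\label{boxes}
The boxes form a base of $K^*$. Moreover, let $Q$ be initial.
\begin{enumerate}
\item If $F$ is finite and saturated, and $q,q'\in K^*$ agree on $F\rs Q$, then some point of $K^*$ agrees with $q$ on $Q$ and with $q'$ on $F$.
\item If $O\subseteq K^*$ depends on $Q$, then so does $\overline O$.
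\end{enumerate}
\end{corollary}

\begin{proof}
The first assertion follows from Lemmas \ref{finite} and \ref{forcing}. For (1), apply Lemma \ref{forcing} to $q'$ and Lemma \ref{extension} to $q\rs Q$, and let $\epsilon\to0$. For (2), let $q\in\overline O$ and $q'\rs Q=q\rs Q$, and take a box around $q'$. Some $q''\in O$ satisfies those conditions of the box that concern codes in $Q$. By Lemma \ref{extension}, $q''\rs Q$ extends to a point of the box, and this point is in $O$.
\end{proof}

\begin{theorem}\label{Borel}
$A$ is a Borel subset of $\mathbb R^\Omega$. In the Boolean case, $\mathbb B$ is Borel in $\mathcal P(\Omega)$.
\end{theorem}

\begin{proof}
For $f\in A$, let $P_f$ be the intersection of all initial sets $Q$ with $f\in A_Q$. Some such $Q$ is countable, so $P_f$ is countable.

\smallskip
\textbf{Claim.} $f\in A_{P_f}$.

Put $\osc(F)=\sup\{\abs{f(q)-f(q')}:q,q'\in K^*,\ q\rs F=q'\rs F\}$. Let $F$ be finite and saturated, and let $Q$ be initial with $f\in A_Q$. Then $F\rs Q$ is saturated, and $\osc(F\rs Q)\leq\osc(F)$ by Corollary \ref{boxes}(1). Applying this finitely many times gives $\osc(F\rs P_f)\leq\osc(F)$. The right side can be made arbitrarily small, so $f\rs K^*$ depends only on the generators indexed by $P_f\times V$. The Stone--Weierstrass theorem gives the claim, as $c_0\subseteq A_{P_f}$.

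\smallskip
For countable $Q$, presented by an enumeration, the relation $f\in A_Q$ is Borel in $(f,Q)$. Indeed, it says that for each rational $\epsilon>0$ there are $k$, a rational polynomial $\Psi$ and $h_1,\dots,h_l\in Q$ such that
\[
\exists v_1,\dots,v_l\in V\ \ \forall i\in\textstyle\bigcup_{k'\geq k}\Omega_{k'}\quad
\abs{f(i)-\Psi(x_{h_1,v_1}(i),\dots,x_{h_l,v_l}(i))}\leq\epsilon.
\]
For each $i$ the inequality defines a clopen subset of $V^l$. By compactness, the displayed formula holds if and only if every finite set of these inequalities has a solution, which is a Borel condition.

By the claim, we have $f\in A$ and $h\in P_f$ if and only if there is a countable initial $Q$ such that $f\in A_Q$ and $f\notin A_{\{h'\in Q:\,h\not\preceq h'\}}$. So the set of these pairs $(f,h)$ is analytic, and it has countable sections. By (F4), there are Borel maps $\kappa_n\colon\mathbb R^\Omega\to G$ with $P_f\subseteq\{\kappa_n(f):n\in\omega\}$ for every $f\in A$. Therefore $f\in A$ if and only if $f\in A_{\{\kappa_n(f):\,n\in\omega\}}$, and this condition is Borel.
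\end{proof}

\begin{proposition}\label{connected}
In the connected case, $K^*$ is connected.
\end{proposition}

\begin{proof}
By compactness and Lemma \ref{finite}, it suffices to show that the projection $K_F$ of $K^*$ to $[0,1]^F$ is connected for each finite saturated $F$. We use induction on $\abs{\dom F}$. Let $g$ be maximal in $\dom F$, and let $F'=F\setminus(\{g\}\times V)$. For $q\in K^*$, the number $r=\min(\phi_g(q),\Lambda(F_g))$ is determined by $q\rs F'$.

Let $P$ be the initial set generated by $\dom F$. As $g$ is maximal in $P$, we stay in $L_P$ if we replace $q_g$ in $q\rs P$ by any point of $Y_g$ with the same image under $\pi$. By Lemmas \ref{extension} and \ref{block}(2), the fiber of $K_F\to K_{F'}$ over $q\rs F'$ is therefore $\{x\rs F_g:(r,x)\in Y_g\}$, which is connected. A compact space that maps onto a connected Hausdorff space with connected fibers is connected.
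\end{proof}

\section{Few operators}

A \emph{frame} is a set $Q\times V^\circ$, where $Q$ is countable and initial, $V^\circ$ is countable and dense in $V$, and $I_h\subseteq Q\times V^\circ$ for $h\in Q$. Every countable subset of $G\times V$ lies in a frame. A \emph{slice} over the frame is a nonempty set $Z$ consisting of all points of $K^*$ with prescribed values on $Q\times V^\circ$.

For $h\in Q$, the function $\phi_h$ is constant on $Z$. Let $Z_h$ be the set of $(r,x)\in Y_h$ such that $r$ is this constant and $x$ has the prescribed values on $V^\circ$. Then $\prod_{h\in Q}Z_h\subseteq L_Q$, since the equations defining $L_Q$ mention only these data. We say that $h\in Q$ is \emph{frozen} on $Z$ if $\phi_h$ is finite on $Z$. In that case $Z_h$ is a singleton.

\begin{lemma}\label{chain}
Let $Z$ be a slice. There are, for each $k$, a partial coloring with at most $d_k$ colors of the open sets $U\subseteq K^*$ that meet $Z$, and, for each such $U$, a finite set $H(U)\subseteq G$ containing no frozen code, such that:
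\begin{enumerate}
\item $U$ is colored for all large $k\notin\bigcup_{h\in H(U)}t(h)$;
\item any family of at most $km_k$ sets of the same color has a common point in $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $h\in G$ fix colorings as in Lemma \ref{colors}, with colors in $\{1,\dots,b_k\}$. Use case (a) if $h\notin Q$, and case (b) for $Z_h$ if $h\in Q$. Given $U$, fix a box contained in $U$ that meets $Z$. Its conditions at frozen codes hold on all of $Z$. Let $u_h$, $h\in H(U)$, be the remaining ones. If the sequences $\hat h\rs k$, $h\in H(U)$, are distinct and every $u_h$ is colored at stage $k$, color $U$ by the partial function on $\{0,1\}^k$ that sends $\hat h\rs k$ to the color of $u_h$. There are at most $d_k$ colors, and (1) holds.

Consider at most $km_k$ sets of the same color. For each code $h$, the sets $u_h$ that occur in their boxes have the same color. So their intersection is full if $h\notin Q$, and meets $Z_h$ if $h\in Q$. Choose $p\in\prod_{h\in Q}Z_h$ satisfying all the conditions at codes in $Q$, and apply Lemma \ref{extension}.
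\end{proof}

\begin{lemma}\label{butterfly}
No sequence of distinct points of $\Omega$ converges in $K$. If $O_0,O_1$ are open in $K^*$, then $\overline{O_0}\cap\overline{O_1}$ is not a singleton.
\end{lemma}

\begin{proof}
Let $i_n\in\Omega$ be distinct, with $\abs{i_n}\geq n$. Fix $\xi\in\Xi$ and apply Lemma \ref{separation} to the Dirac measures on $E_n=\{i_n\}$, with $\tau_n=\xi\rs n$ for even $n$ and $\tau_n=*$ for odd $n$. We get a generator that does not converge along $(i_n)$.

Lemma \ref{chain} for $Q=\varnothing$ shows that $K^*$ is ccc: each nonempty open set is colored at some stage $k\geq2$, and two sets with the same color at that stage meet. So each $O_j$ contains a dense countable union of boxes. By Corollary \ref{boxes}(2), the set $\overline{O_0}\cap\overline{O_1}$ depends on a countable initial set $Q$. There are uncountably many one-node codes $h$ with $\phi_h(i)=\abs i$, and they all belong to $G$. Take one outside $Q$. Any point of $L_Q$, together with any $(\infty,x)\in Y_h$, gives a point of $L_{Q\cup\{h\}}$. By Lemma \ref{extension}, a nonempty set that depends on $Q$ has more than one point.
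\end{proof}

We come to the central argument.

\begin{proposition}\label{offdiagonal}
Let $T$ be an operator on $A$. For $i\in\Omega$ put $\alpha(i)=(T^*\delta_i)(\{i\})$ and $\mu_i=T^*\delta_i-\alpha(i)\delta_i$. Then $\{\mu_i:i\in\Omega\}$ is relatively weakly compact.
\end{proposition}

\begin{proof}
Suppose not.

\smallskip
\textbf{Step 1: disjoint pieces.}
By the Eberlein--\v Smulian theorem and (F3), there are distinct $i_j\in\Omega$ and pairwise disjoint Borel sets $B_j$ such that
\[
\mu_{i_j}=\lambda_j+\nu_j,\qquad\nu_j=\mu_{i_j}\rs B_j,
\]
where $(\lambda_j)$ converges weakly and $\inf_j\norm{\nu_j}>0$. Passing to a subsequence, and replacing $T$ by $-T$ if necessary, we may assume that $\alpha(i_j)$ converges and that $\norm{\nu_j^+}\geq\theta$ for some $\theta\in(0,1]$. Each $i_l$ belongs to at most one $B_j$, and $\mu_{i_j}(\{i_j\})=0$. So by Ramsey's theorem we may also assume that no $B_j$ contains any $i_l$.

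Apply Lemma \ref{discrete} to the measures $\abs{\nu_j}+\delta_{i_j}$, and then use regularity. Along a subsequence we get compact sets $E_j^+,E_j^-\subseteq B_j$, lying in the positive and negative parts of a Hahn decomposition for $\nu_j$, with $\abs{\nu_j}(K\setminus(E_j^+\cup E_j^-))<\theta/16$. All the sets $\{i_j\}$, $E_j^+$, $E_j^-$ have pairwise disjoint neighborhoods.

\smallskip
\textbf{Step 2: a code that is trivial at the points $i_j$.}
For each $n$, only finitely many of these sets meet $\bigcup_{k<n}\Omega_k$. So, after thinning out, Lemma \ref{separation} applies to the sequence $\{i_0\},E_0^+,E_0^-,\{i_1\},\dots$, with the restrictions of the measures $\abs{\nu_j}+\delta_{i_j}$. Fix $\xi\in\Xi$, and take $\tau_n=*$ if $3$ divides $n$ and $\tau_n=\xi\rs n$ otherwise. We get a generator $x$ such that $x(i_j)=0$ for $j\geq1$ and $\abs{\nu_j}(E_j^\pm\cap\{x\neq1\})\to0$. Intersect each $E_j^\pm$ with $\{x=1\}$ and discard finitely many $j$. Then
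\begin{equation}\label{mass}
\abs{\nu_j}(K\setminus(E_j^+\cup E_j^-))<\theta/8,\qquad\nu_j(E_j^+)>7\theta/8.
\end{equation}
Thin out again, index by $j\geq1$, and apply Lemma \ref{separation} to $E_0=\{x=0\}$, $E_1=\varnothing$, $E_{2j}=E_j^+$ and $E_{2j+1}=E_j^-$. This gives $g\in G$ with
\[
\phi_g(i_j)=0,\qquad\phi_g=2j\text{ on }E_j^+,\qquad\phi_g=2j+1\text{ on }E_j^-.
\]

\smallskip
\textbf{Step 3: a slice on which $T$ sees the generators of $g$.}
Let
\[
A^0=\{\psi\circ y_g:\psi\in C(Y_g),\ \psi=0\text{ on }\pi^{-1}(\infty)\}.
\]
This space is separable, because the part of $Y_g$ over $[0,n]$ is metrizable for each $n$. Choose a frame $Q\times V^\circ$ with $g\in Q$ such that, on $K^*$, every member of $T[A^0]$ is determined by the generators indexed by the frame. Choose an infinite $J\subseteq\omega\setminus\{0\}$ such that all these generators converge along $(i_j)_{j\in J}$. The cluster points of this sequence then lie in a single slice $Z$. The code $g$ is frozen on $Z$, and the members of $T[A^0]$ are constant on $Z$. Since $Z_g$ is a singleton, $y_g(i_j)$ converges along $J$.

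Choose $\tau_n\in\Xi_n\cup\{*\}$ so that $\tau_n=*$ for odd $n$, $\tau_{2j}=*$ for infinitely many $j\in J$, and each member of $\bigcup_n\Xi_n$ is extended by $\tau_{2j}$ for infinitely many $j\in J$. The set $\Xi'$ of those $\xi$ that extend $\tau_{2j}$ for infinitely many $j\in J$ is comeager in $\Xi$. Take $s$ from Lemma \ref{separation} for $g$, these $\tau_n$ and the measures $\abs{\nu_j}\rs E_j^\pm$. Put $f_\xi=x_{g,(s,\xi)}$.

By \eqref{mass}, we have $\nu_j(f_\xi)\geq3\theta/4-o(1)$ when $\xi$ extends $\tau_{2j}$, and $\nu_j(f_\xi)\leq\theta/8+o(1)$ when $\tau_{2j}=*$. In the sum
\[
Tf_\xi(i_j)=\alpha(i_j)f_\xi(i_j)+\lambda_j(f_\xi)+\nu_j(f_\xi),
\]
the first two terms converge along $J$. So for $\xi\in\Xi'$ the oscillation of $Tf_\xi$ on $Z$ is at least $5\theta/8$. Fix $q_*\in Z$. For every $\xi\in\Xi'$, the open set
\[
U_\xi=\{q\in K^*:\abs{Tf_\xi(q)-Tf_\xi(q_*)}>\theta/4\}
\]
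meets $Z$.

\smallskip
\textbf{Step 4: the scales of $g$.}
Apply Lemma \ref{chain} to $Z$. As $g$ is frozen, $g\notin H(U_\xi)$. By almost disjointness, $U_\xi$ is colored for all large $k\in t(g)$. By the Baire category theorem there are $k_0$ and $\eta_0\in\bigcup_n\Xi_n$ such that
\[
\Xi''=\{\xi\in\Xi':U_\xi\text{ is colored for all }k\in t(g)\setminus k_0\}
\]
is dense among the branches extending $\eta_0$.

Take any $k\in t(g)$ larger than $k_0$ and than the length of $\eta_0$, and extend $\eta_0$ to some $\eta\in\Xi_k$. There are $N_k$ members of $\Xi''$ that extend $\eta$ and take distinct values at $k$. Since $N_k>km_kd_k$, we can find among them a set $X$ of size $km_k$ such that the $U_\xi$, $\xi\in X$, have the same color. Let $q\in Z\cap\bigcap_{\xi\in X}U_\xi$. For suitable signs, the function $f=\sum_{\xi\in X}\pm f_\xi$ satisfies
\[
Tf(q)-Tf(q_*)\geq km_k\theta/4.
\]

On the other hand, $f=\psi\circ y_g$, where $\psi(r,x)=\sum_{\xi\in X}\pm x(s,\xi)$. As $k\in t(g)$, admissibility gives $\abs\psi\leq m_k$ on $\pi^{-1}(\infty)$. Truncating $\psi$ at $\pm m_k$, we write $f$ as the sum of a function of norm at most $m_k$ and a member of $A^0$. Hence
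\[
Tf(q)-Tf(q_*)\leq2\norm Tm_k.
\]
Thus $k\leq8\norm T/\theta$ for arbitrarily large $k$, a contradiction.
\end{proof}

\begin{theorem}\label{few}
$A$ has few operators.
\end{theorem}

\begin{proof}
Let $T$, $\alpha$ and $\mu_i$ be as in Proposition \ref{offdiagonal}, and let $\mathcal W$ be a weakly compact set containing all the $\mu_i$. It is weak$^*$ closed. It suffices to show that $\alpha$ extends continuously to $K$. Indeed, $(T-M_\alpha)^*$ then maps all Dirac measures into $\mathcal W$, so $T-M_\alpha$ is weakly compact by the theorems of Krein and Gantmacher.

For $q\in K^*$, let $\alpha^-(q)$ and $\alpha^+(q)$ be the lower and upper limits of $\alpha(i)$ as $i\to q$, $i\in\Omega$. These functions are lower and upper semicontinuous, respectively. Taking limits along ultrafilters, we get $T^*\delta_q-\alpha^\pm(q)\delta_q\in\mathcal W$. Hence $(\alpha^+(q)-\alpha^-(q))\delta_q\in\mathcal W-\mathcal W$. By weak compactness, $\{\alpha^+-\alpha^-\geq\epsilon\}$ is finite for every $\epsilon>0$.

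Suppose that $\alpha^-(q_0)=a$ and $\alpha^+(q_0)=a+5\epsilon$ with $\epsilon>0$. Take an open $U\ni q_0$ in $K$ whose closure contains no other point of $\{\alpha^+-\alpha^-\geq\epsilon\}$. The sets
\[
O_0=\{q\in U\cap K^*:\alpha^+(q)<a+2\epsilon\},\qquad
O_1=\{q\in U\cap K^*:\alpha^-(q)>a+3\epsilon\}
\]
are open in $K^*$. By semicontinuity, $\overline{O_0}\cap\overline{O_1}\subseteq\{q_0\}$. If $U'\subseteq U$ is a closed neighborhood of $q_0$, the set $\{i\in U'\cap\Omega:\alpha(i)<a+\epsilon\}$ is infinite. By Lemma \ref{butterfly} it has a cluster point $q\neq q_0$, and $q\in U'\cap O_0$. So $q_0\in\overline{O_0}$, and likewise $q_0\in\overline{O_1}$. This contradicts Lemma \ref{butterfly}.
\end{proof}

\begin{corollary}\label{consequences}
$A$ is not isomorphic to any proper subspace, does not contain $\ell_\infty$, and is Grothendieck. In the connected case, $A$ is indecomposable.
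\end{corollary}

\begin{proof}
Let $T=M_\alpha+S$ be an isomorphic embedding of $A$ into itself. If $\alpha$ tended to $0$ along an infinite $M\subseteq\Omega$, then $T$ would be weakly compact on $c_0(M)$. So $\alpha$ is bounded away from $0$ outside a finite set, and $M_\alpha$ is Fredholm of index $0$. By (F2) so is $T$, and therefore $T$ is onto. In particular, $A$ is not isomorphic to its hyperplanes. Hence it has no complemented copy of $c_0$ or of $\ell_\infty$. Now use (F1) and the injectivity of $\ell_\infty$.

In the connected case, let $T=M_\alpha+S$ be a projection. Then $M_{\alpha^2-\alpha}$ is weakly compact, so $\alpha^2-\alpha\in c_0$. By Proposition \ref{connected}, either $\alpha$ or $1-\alpha$ is in $c_0$. So $T$ or $\mathrm{Id}-T$ is a weakly compact projection, and it has finite rank by (F2).
\end{proof}

\begin{corollary}
There are continuum many Borel Boolean subalgebras of $\mathcal P(\omega)$ whose Banach spaces are Grothendieck, have few operators and are pairwise non-isomorphic.
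\end{corollary}

\begin{proof}
Work in the Boolean case. For infinite $a\in\mathbb B$, the algebra $\mathbb B\cap\mathcal P(a)$ is Borel, and its space $\chi_aA$ inherits both properties from $A$. Suppose that $R\colon\chi_aA\to\chi_bA$ is an isomorphism. Write the operator $T=RM_{\chi_{a\setminus b}}$ on $A$ as $M_\alpha+S$. Then $T=M_{\chi_b}TM_{\chi_{a\setminus b}}=M_{\chi_b}SM_{\chi_{a\setminus b}}$ is weakly compact, so $a\setminus b$ is finite. Likewise $b\setminus a$ is finite. Finally, the generators of a one-node code with $\phi(i)=\abs i$ are pairwise distinct on $K^*$, by Lemma \ref{extension}. So $\mathbb B$ has continuum many elements modulo finite sets.
\end{proof}

\section{The Nikodym property}

The following theorem, together with Theorems \ref{Borel} and \ref{few}, Proposition \ref{connected} and Corollary \ref{consequences}, completes the proof of the Main Theorem.

\begin{theorem}
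In the Boolean case, $\mathbb B$ has the Nikodym property.
\end{theorem}

\begin{proof}
Suppose that $(\mu_l)$ is pointwise bounded on $\mathbb B$ and unbounded in norm. Regard its terms as Radon measures on $K$. By compactness there is $q\in K$ with $\sup_l\abs{\mu_l}(U)=\infty$ for every clopen $U\ni q$. Since $(\mu_l(U))$ is bounded, also $\sup_l\abs{\mu_l}(U\setminus\{q\})=\infty$. In particular $q\in K^*$.

Recursively choose clopen neighborhoods $U_1\supseteq U_2\supseteq\cdots$ of $q$, terms $\nu_j$ of the sequence, and clopen sets $E_{2j+1}\subseteq U_j\setminus U_{j+1}$, so that $\abs i>2j$ for $i\in U_j\cap\Omega$ and
\[
\abs{\nu_j(E_{2j+1})}\geq2j+\tfrac12\abs{\nu_j}(E_{2j+1}),\qquad\abs{\nu_j}(U_{j+1}\setminus\{q\})\leq1.
\]
To get $\nu_j$ and $E_{2j+1}$, take a compact subset of $U_j\setminus\{q\}$ on which some $\mu_l$ has constant sign and very large mass, and then a sufficiently small clopen neighborhood of it. Put $E_0=K\setminus U_1$, $E_1=\varnothing$ and $E_{2j}=U_j\setminus(U_{j+1}\cup E_{2j+1})$. Let $g$ be given by Lemma \ref{separation}.

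Fix $\xi\in\Xi$. We choose $s\in\Sigma$ recursively and write $x=x_{g,(s,\xi)}$. The restriction $x\rs E_n$ depends only on $s[n]$. Let $s_n$ be arbitrary unless $n=2j+1$ with $j\geq1$. For such $n$, Lemma \ref{default} offers two values of $s_n$. They make $x$ equal to $1$, respectively $0$, on $E_n$ outside a set of $\abs{\nu_j}$-measure at most $\abs{\nu_j}(E_n)/4$. The two resulting values of $\int_{E_n}x\,d\nu_j$ differ by at least $2j$. Choose one for which
\[
\Bigl|\int_{K\setminus U_{j+1}}x\,d\nu_j+\varepsilon_j\nu_j(\{q\})\Bigr|\geq j,
\]
where $\varepsilon_j\in\{0,1\}$ is the parity of $j$. Then $\abs{\nu_j(x)}\geq j-1$ for the infinitely many $j$ with $\varepsilon_j=x(q)$. As $x$ is the characteristic function of a member of $\mathbb B$, this is a contradiction.
\end{proof}

\section{Open Questions}

The proof of Theorem \ref{Borel} gives no explicit Borel class, whereas there are $F_\sigma$ Grothendieck ideals \cite{HRSU}. The isolated points of $K$ are also used throughout. This leaves two questions.

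\begin{enumerate}
\item What is the least Borel class of an infinite subalgebra of $\mathcal P(\omega)$ whose Banach space has few operators? Can it be $F_\sigma$?
\item Is there an infinite connected compact space $K$ such that $C(K)$ has few operators and is isomorphic, as an algebra, to a closed Borel subalgebra of $\ell_\infty$?
\end{enumerate}

\end{document}
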